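\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}
\newtheorem{exam}{Example}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{\Large \bf A Corr\'adi--Hajnal theorem for rainbow triangles\\ in edge-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an edge-colored graph $G$ of order $n$, let $\delta^c(G)$ be the least number of distinct colors seen at a vertex. In 1963, Corr\'adi and Hajnal proved that a graph with $3\mid n$ and minimum degree at least $\frac{2n}{3}$ can be partitioned into triangles. In 2024, Lo and Williams showed that the minimum color degree forcing a partition into rainbow triangles lies asymptotically between $\frac{5n}{7}$ and $\frac{5n}{6}$. In this paper, we determine this threshold asymptotically. For every $\varepsilon>0$ and every sufficiently large $n$ divisible by $3$, the condition $\delta^c(G)\geq(\frac57+\varepsilon)n$ forces $\frac n3$ vertex-disjoint rainbow triangles, and the constant $\frac57$ is best possible. The main step is a sharp fractional tiling theorem for digraphs of large minimum out-degree.
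\end{abstract}

\section{Introduction}\label{Sec:1}

All graphs considered here are finite and simple. Digraphs have no loops or parallel arcs, but may have 2-cycles. An \emph{edge-colored graph} $(G,C)$ is a graph $G$ with an arbitrary map $C:E(G)\rightarrow\mathbb N$. The \emph{color degree} $d^c(v)$ is the number of distinct colors on the edges at $v$, and $\delta^c(G):=\min_v d^c(v)$. A triangle is \emph{rainbow} if its edges have three different colors. A \emph{rainbow triangle tiling} is a family of vertex-disjoint rainbow triangles; different triangles may share colors. It is \emph{perfect} if it covers $V(G)$. For a real number $x$, we write $x^+:=\max\{x,0\}$.

The study of rainbow triangles under color degree conditions centers on the following theorem of H. Li, which was also obtained by B. Li, Ning, Xu, and Zhang.

\begin{theorem}[\cite{L13,LNXZ14}]\label{Thm:Li}
Every edge-colored graph $(G,C)$ of order $n\geq3$ with $\delta^c(G)\geq\frac{n+1}{2}$ has a rainbow triangle.
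\end{theorem}

Theorem \ref{Thm:Li} suggests that the classical theorems on triangles should have color degree versions. X. Li, Ning, Shi, and Zhang \cite{LNSZ24} proved a counting version, and found many rainbow triangles through a common vertex. Ning and Tian \cite{NT26} determined the least number of rainbow triangles when $\delta^c(G)\geq\frac{n+1}{2}$. Czygrinow, Molla, and Nagle \cite{CMN24} extended Theorem \ref{Thm:Li} to cliques. For vertex-disjoint triangles, the classical model is the following.

\begin{theorem}[\cite{CH63}]\label{Thm:CH}
If $3\mid n$, then every graph of order $n$ and minimum degree at least $\frac{2n}{3}$ has $\frac n3$ vertex-disjoint triangles.
\end{theorem}

Hu, Li, and Yang \cite{HLY20} conjectured that $\delta^c(G)\geq\frac{n+k}{2}$ forces $k$ vertex-disjoint rainbow triangles whenever $n\geq3k$. For $n=3k$, this would extend Theorem \ref{Thm:CH}. The conjecture holds for $k=2$ \cite{HLY20,CLN22}, and Liu, Ning, and Tian \cite{LNT25} proved it for $n\geq42.5k+48$; see \cite{CL26} for longer odd cycles. However, Lo and Williams \cite{LW24} showed that it fails when $k$ is close to $\frac n3$.

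\begin{exam}[\cite{LW24}]\label{Ex:LW}
Let $21\mid n$ and $V(G)=X\cup Y\cup Z$, where $|X|=\frac{2n}{7}$, $|Y|=\frac{4n}{7}-1$ and $|Z|=\frac n7+1$. Put a balanced complete bipartite graph on $X$ and a complete graph on $Y\cup Z$, with all colors distinct. Join each $y\in Y$ to all of $X$ in a new color depending on $y$. Then $\delta^c(G)=\frac{5n}{7}-1$. A rainbow triangle meeting $X$ uses two vertices of $Y$, and $|Y|<2|X|$. So there is no perfect rainbow triangle tiling.
\end{exam}

In the other direction, they proved the following, which to our knowledge is the best earlier bound.

\begin{theorem}[\cite{LW24}]
Let $\varepsilon>0$, and let $n$ be sufficiently large and divisible by $3$. Every edge-colored graph $(G,C)$ of order $n$ with $\delta^c(G)\geq(\frac56+\varepsilon)n$ has a perfect rainbow triangle tiling.
\end{theorem}

The purpose of this article is to close the gap between $\frac57$ and $\frac56$.

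\begin{theorem}\label{Thm:Main}
For every $\varepsilon>0$ there is an $n_0$ with the following property. Let $(G,C)$ be an edge-colored graph of order $n\geq n_0$, where $3\mid n$. If
$$\delta^c(G)\geq\left(\frac57+\varepsilon\right)n,$$
then $G$ has a perfect rainbow triangle tiling.
\end{theorem}

By Example \ref{Ex:LW}, the constant $\frac57$ cannot be lowered.

We deduce Theorem \ref{Thm:Main} from a result on digraphs. Three vertices of a digraph form a \emph{good triple} if they are pairwise adjacent and each of them has an out-neighbor among the other two. A \emph{perfect fractional tiling} is an assignment of non-negative weights to the good triples such that the triples through each vertex have total weight $1$.

\begin{theorem}\label{Thm:Frac}
Every digraph $D$ with $\delta^+(D)>\frac57|V(D)|$ has a perfect fractional tiling.
\end{theorem}

Given a digraph, give each 2-cycle its own color, and give every other arc $xy$ the color $y$. Then every rainbow triangle is a good triple. So Theorem \ref{Thm:Main} has the following consequence.

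\begin{theorem}
Let $\varepsilon>0$, and let $n$ be sufficiently large and divisible by $3$. Every digraph $D$ of order $n$ with $\delta^+(D)\geq(\frac57+\varepsilon)n$ can be partitioned into good triples.
\end{theorem}

The passage from colorings to digraphs is due to Czygrinow, Molla, and Nagle \cite{CMN24}. The reduction to fractional tilings, and the use of Farkas' lemma for this problem, are due to Lo and Williams \cite{LW24}. Our contribution is Theorem \ref{Thm:Frac}. To prove it, we order the vertices of a counterexample by their dual weights, and test the weights against a one-parameter family of partitions into triples. Each partition exposes an obstruction of one of two kinds. One kind is impossible at each end of the parameter interval, and the two kinds cannot occur together. This contradicts the connectedness of the interval.

The rest of the paper is arranged as follows. In Section \ref{Sec:2}, we derive Theorem \ref{Thm:Main} from Theorem \ref{Thm:Frac}. In Section \ref{Sec:3}, we introduce the two kinds of obstructions, called outer and inner boxes. We study them separately in Sections \ref{Sec:4} and \ref{Sec:5}. In Section \ref{Sec:6}, we study them together and prove Theorem \ref{Thm:Frac}. The last section contains two open problems.

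\section{From edge-colored graphs to digraphs}\label{Sec:2}

In this section, we prove Theorem \ref{Thm:Main} assuming Theorem \ref{Thm:Frac}. We use the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS09} and two known lemmas.

\begin{lemma}[{\cite[Lemma 6.1]{LW24}}]\label{Lem:Almost}
Suppose that every digraph $D$ with $\delta^+(D)\geq\delta|V(D)|$ has a perfect fractional tiling. Let $\gamma,\phi>0$, and let $n$ be sufficiently large. Then every edge-colored graph $(G,C)$ of order $n$ with $\delta^c(G)\geq(\delta+\gamma)n$ has a rainbow triangle tiling covering all but at most $\phi n$ vertices.
\end{lemma}

An \emph{$(x,y)$-connector} is a set $S\subseteq V(G)\setminus\{x,y\}$ such that both $G[S\cup\{x\}]$ and $G[S\cup\{y\}]$ have perfect rainbow triangle tilings. Two vertices are \emph{$(k,\gamma)$-close} if they have at least $\gamma n^{3k-1}$ connectors of size $3k-1$.

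\begin{lemma}[{\cite[Lemma 1.1]{LM15}, in the form of \cite[Lemma 4.1]{LW24}}]\label{Lem:Absorb}
For all $k$ and $\gamma>0$ there is a $\phi>0$ such that the following holds for large $n$. If every two vertices of $G$ are $(k,\gamma)$-close, then there is a set $W$ with $|W|\leq\gamma n$ such that $G[W\cup U]$ has a perfect rainbow triangle tiling for every $U\subseteq V(G)\setminus W$ with $|U|\leq\phi n$ and $3\mid|U|$.
\end{lemma}

Lo and Williams treat absorption for triangles in the appendix of \cite{LW24}. We include a proof of the statement that we need. Its first step is an instance of dependent random choice \cite{FS11}.

\begin{lemma}\label{Lem:Closed}
There are $k$ and $\gamma>0$ such that, if $\varepsilon>0$, $n$ is sufficiently large and $\delta^c(G)\geq(\frac57+\varepsilon)n$, then every two vertices of $G$ are $(k,\gamma)$-close.
\end{lemma}

\begin{proof}
As in \cite{CMN24}, for each vertex $v$ and each color occurring between $1$ and $\sqrt n$ times at $v$, choose one edge $vw$ of that color and draw the arc $v\to w$. The resulting digraph has minimum out-degree at least $\delta^c(G)-\sqrt n\geq\frac{5n}{7}$. A good triple that is not rainbow can be labeled $v,w,z$ with $v\to w$ and $C(vw)=C(vz)$. So each vertex lies in only $O(n^{3/2})$ such triples, and we may ignore them below.

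Say that two vertices are \emph{close} if they are $(k,\gamma)$-close for some absolute constants $k,\gamma$, and that a set is \emph{closed} if its vertices are pairwise close. Joining connectors shows that two vertices are close whenever $\Omega(n)$ vertices are close to both. Write $\|X\|:=\frac{7|X|}{2n}$, so that $\|V(G)\|=3.5$ and $\|N^+(v)\|\geq2.5$. Let $\xi>0$ be a small absolute constant.

By averaging, the set $R=\{v:\|N^-(v)\|\geq2.4\}$ has at least $\frac n{11}$ vertices. Call a pair $x,y$ \emph{bad} if it has fewer than $\xi n$ common in-neighbors in $R$. If $v\in R$ is a common in-neighbor, then each $z\in N^-(v)\cap N^+(x)\cap N^+(y)$ gives directed triangles $vxz$ and $vyz$, and there are $\Omega(n)$ such $z$. Hence a pair that is not bad is close. By double counting, some $v\in R$ has at most $11\xi n^2$ ordered bad pairs in $N^+(v)$. Delete from $N^+(v)$ the vertices with more than $\frac n4$ bad partners in $N^+(v)$. This leaves a closed set $Q_0$ with $\|Q_0\|\geq2.45$. Moreover, $\Omega(n)$ vertices $w\in Q_0$ have $\|N^-(w)\cap Q_0\|\geq1.2$, so $Q_0$ spans $\Omega(n^3)$ directed triangles.

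Obtain $Q_{i+1}$ from $Q_i$ by adding every vertex $x$ that lies in at least $\xi n^2$ good triples $xyz$ with $y,z\in Q_i$. Suppose that $Q_i$ is closed, and let $w\in Q_i$. Take such a triple $xyz$, a rainbow triangle $w'y'z'$ in $Q_0$, and disjoint connectors for $(w,w')$, $(y,y')$ and $(z,z')$. These connectors, together with $y,z,w',y',z'$, form an $(x,w)$-connector. It follows that $Q_{i+1}$ is closed.

Choose $i\leq1/\xi$ with $|Q_{i+1}\setminus Q_i|<\xi n$, and suppose that $X=V(G)\setminus Q_{i+1}$ is non-empty. Take $x\in X$ with $I=N^-(x)\cap Q_i$ as large as possible, and let $U=N^+(x)\cap Q_i$. Then $\|U\|\geq1.45$ and $\|X\|\geq2.5-\|U\|-O(\xi)$. There are only $O(\xi n^2)$ 2-cycles in $U$ and arcs from $U$ to $I$. In particular, $\|I\|\leq1+O(\xi)$. At most $|X||I|$ arcs go from $U$ to $X$. Counting the non-arcs from $U$ to $U\cup X$, we obtain
$$\frac{\|U\|}{2}+\|X\|\left(1-\frac1{\|U\|}\right)\leq1+O(\xi).$$
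This is false if $\|U\|>2.5$. Otherwise, the left side is at least $3.5-\frac{\|U\|}{2}-\frac{2.5}{\|U\|}-O(\xi)\geq1.05-O(\xi)$, again a contradiction. So $V(G)$ is closed. Finally, adding rainbow triangles to connectors makes $k$ the same for all pairs.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm:Main}.}
By Lemmas \ref{Lem:Absorb} and \ref{Lem:Closed}, with $\gamma$ decreased if necessary, we obtain $\phi>0$ and an absorbing set $W$ with $|W|\leq\frac{\varepsilon n}{2}$. Then $\delta^c(G-W)\geq(\frac57+\frac\varepsilon2)n$. By Theorem \ref{Thm:Frac} and Lemma \ref{Lem:Almost}, some rainbow triangle tiling covers all of $G-W$ except for a set $U$ with $|U|\leq\phi n$. Since $3\mid|U|$, the graph $G[W\cup U]$ has a perfect rainbow triangle tiling. $\hfill\blacksquare$

\section{Outer and inner boxes}\label{Sec:3}

From now on, suppose that $D$ is a counterexample to Theorem \ref{Thm:Frac}. By Farkas' lemma, there is a function $\omega:V(D)\to\mathbb R$ whose sum is non-negative on every good triple and negative on $V(D)$.

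List the vertices in non-decreasing order of $\omega$. Replace them by consecutive half-open intervals of equal length which partition $V=[0,\frac72)$. Points inherit weights and arcs from their vertices. Thus $\omega$ is non-decreasing and right-continuous, and $\int_V\omega<0$. We write $|X|$ for Lebesgue measure, $e(X,Y)$ for the measure of the set of arcs from $X$ to $Y$, and $e(X):=e(X,X)$. We say that $x$ \emph{misses} $y$ if there is no arc $x\to y$. The degree condition becomes
\begin{equation}\label{eq:deg}
\text{every point misses a set of measure less than }1.
\end{equation}
Let $m(x,y)\in\{0,1,2\}$ be the number of arcs between $x$ and $y$. The pair $xy$ is \emph{heavy} if $m(x,y)=2$.

\begin{rem}\label{Rem:good}
We use the following facts constantly. A directed triangle is good. If $yz$ is heavy, $x\to y$, and $x$ is adjacent to $z$, then $xyz$ is good. In particular, a triple spanning at least five arcs is good.
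\end{rem}

A triple of sets $(A,B,C)$ is \emph{free} if there is no good triple $xyz$ with $x\in A$, $y\in B$ and $z\in C$. A set $B$ is free if $(B,B,B)$ is free. For numbers $s,t,u$, the \emph{box} $(s,t,u)$ is free if $([0,s),[0,t),[0,u))$ is free. This property is preserved by decreasing the entries and by taking limits. The next lemma is a standard weighted form of Mantel's theorem.

\begin{lemma}\label{Lem:Mantel}
Let $f$ be a symmetric step function with values in $\{-1,0,1\}$ on the square of a finite measure space. Suppose that $f(x,y)=1$ implies $f(x,z)+f(y,z)\leq0$ for all $z$. Then $\iint f\leq0$. In particular, $e(B)\leq\frac12|B|^2$ for every free set $B$.
\end{lemma}

\begin{proof}
Suppose that $f=1$ between two steps of positive mass. Taking $z=x$ and $z=y$ shows that $f=-1$ inside each of them. Remove equal masses from both until one is exhausted. This does not decrease $\iint f$. After finitely many such operations, $f\leq0$ almost everywhere. For the last assertion, take $f=m-1$.
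\end{proof}

Let $[0,\nu)$ be the longest free initial interval. By \eqref{eq:deg} and Lemma \ref{Lem:Mantel}, we have $\nu\leq2$. Also $\omega\geq0$ on $[\nu,\frac72)$. For a parameter $\eta\in[0,\frac27]$, set
$$\kappa=\frac{1-\eta}{2},\qquad \nu'=\max\Big\{\nu,1+\frac\eta2\Big\},\qquad s_1=2+\eta-\nu',\qquad s_*=0.685-\frac\eta2.$$
Set $b=(\eta-0.23)^+$ if $\nu\leq1.62$, and $b=0$ otherwise. Note that $\frac5{14}\leq\kappa\leq\frac12$, $\eta\leq s_1\leq1+\frac\eta2$, $s_*>0.54$ and $b<0.056$. Define
$$t_{\rm out}(x)=\begin{cases}2+\kappa+b-x,&0\leq x<b,\\ 2+\kappa-x,&b\leq x\leq s_1,\end{cases}\qquad t_{\rm in}(x)=2+\eta-x\quad\Big(s_1\leq x\leq1+\frac\eta2\Big).$$
We call $(x,t_{\rm out}(x),u)$ an \emph{outer box} and $(x,t_{\rm in}(x),u)$ an \emph{inner box}. For $u\in[2+\kappa-b,\frac72]$, let $\cO(u)$ and $\cI(u)$ be the sets of $x$ whose outer and inner boxes, respectively, are free. These sets are closed and shrink as $u$ grows, and $0\in\cO(u)$. If $s\in\cI(u)$, then $[0,t_{\rm in}(s))$ is a free set, because $t_{\rm in}(s)\leq\nu$ or $t_{\rm in}(s)=s$.

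Let $Z=[2+\kappa-b,2+\kappa]\cup[2+\kappa+b,\frac72]$, so that $|Z|=1+\frac\eta2$. Let $Z(u)=|Z\cap[u,\frac72]|$. Then
\begin{equation}\label{eq:Z}
Z(u)\geq\tfrac72-u-b,\qquad\text{and}\qquad Z(u)=\tfrac72-u\ \text{ if }u\geq2+\kappa+b.
\end{equation}
The last condition holds whenever $Z(u)<1+\frac\eta2-b$, and in particular whenever $Z(u)<1$. We call $u$ \emph{critical} if $|\cO(u)|+|\cI(u)|\geq Z(u)$.

\begin{lemma}\label{Lem:Critical}
For every $\eta\in[0,\frac27]$ there is a $u$ with $|\cO(u)|+|\cI(u)|>Z(u)$.
\end{lemma}

\begin{proof}
Suppose not. For $x\in[0,1+\frac\eta2]\setminus\{s_1\}$, let $t(x)$ be $t_{\rm out}(x)$ or $t_{\rm in}(x)$, whichever is defined. Let $u(x)$ be the largest $u$ with $x\in\cO(u)\cup\cI(u)$, or $2+\kappa-b$ if there is none. By assumption, the distribution of $u(x)$ is stochastically dominated by Lebesgue measure on $Z$. So $u(x)<\frac72$ almost everywhere, and $\int\omega(u(x))\,dx\leq\int_Z\omega$.

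The box $(x,t(x),u)$ is not free for $u>u(x)$. Hence $\omega(x)+\omega(t(x))+\omega(u(x))\geq0$ almost everywhere. Up to a null set, $V$ is partitioned into $[0,1+\frac\eta2]$, its image under the measure-preserving map $t$, the set $Z$, and the interval $[\nu',\nu'+\kappa-\eta]$. As $\omega\geq0$ on the last interval, we obtain $\int_V\omega\geq0$, a contradiction.
\end{proof}

\section{Estimates for outer boxes}\label{Sec:4}

The aim of this section is to show that a critical value cannot be small. We first prove an inequality which takes many free boxes into account at once. Put $\iota(s)=\frac{((2s-1)^+)^2}{2s}$. This is a convex function of $s$.

\begin{lemma}\label{Lem:Average}
Let $0<s\leq1$ and $u\geq2$. Let $t:[0,s)\to(1,u]$ be measurable. Suppose that, for every $x\in[0,s)$, the triple $(\{x\},[0,t(x)),[0,u))$ is free and $2u+t(x)\geq5+2s$. Put $L(x)=u-t(x)$. Then
$$(u-2)(u-2+s)\leq\frac1s\int_0^sL(x)^2\,dx+(1-s)^2+\iota(s)\sup_xL(x).$$
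\end{lemma}

\begin{proof}
Let $A=[0,s)$. For $x\in A$, put $r_x=|A\setminus N^+(x)|$ and
\begin{gather*}
P=N^+(x)\cap[s,t(x)),\qquad J=N^-(x)\cap P,\qquad J'=\big(N^-(x)\cap[s,t(x))\big)\setminus P,\\
I_x=N^-(x)\cap[t(x),u),\qquad O=\big(N^+(x)\cap[t(x),u)\big)\setminus I_x,\qquad U_x=P\cup O.
\end{gather*}
The set $N^+(x)\cap[0,t(x))$ has measure more than $t(x)-1$, contains no heavy pair, and misses $I_x$. So $|I_x|\leq1-\frac{t(x)-1}{2}$, and hence
$$|U_x|\geq u-1-(s-r_x)-|I_x|\geq r_x.$$

By Remark \ref{Rem:good}, no pair in $P\times U_x$ is heavy, $P$ misses $I_x\cup J$, and $U_x$ misses $J'$. Write $p=|P|$ and $\ell=|O|+|I_x|$. Integrating \eqref{eq:deg} over $U_x$ gives
$$\tfrac12p^2+p\ell+\tfrac12|J|^2+r_x|J'|\leq(1-s)(p+\ell-|I_x|)+e(U_x,A).$$
We have $\ell\leq L(x)$ and $p+\ell-(1-s)\geq u-2+r_x$. Completing the square, we get
\begin{equation}\label{eq:x}
\tfrac12\big((u-2+r_x)^2-L(x)^2-(1-s)^2\big)\leq e(U_x,A)-\tfrac12|J|^2-r_x|J'|-(1-s)|I_x|.
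\end{equation}

Next, consider $\int_Ae(U_x,A)\,dx$. An arc $y\to z$ with $y\in[s,u)$ and $z\in A$ is counted with weight $|\{x:y\in U_x\}|$. This weight is at most $r_z$, since $z\to x\to y\to z$ is forbidden. It is also at most $s-g(y)$, where $g(y)=|\{x:y\in I_x\}|$. Use the first bound if $y<t(z)$, and the second otherwise. The integral of the right side of \eqref{eq:x} is then at most
$$\int_A\Big(r_x|J|-\tfrac12|J|^2\Big)dx+\int g(y)\big(2s-1-g(y)\big)\,dy\leq\frac12\int_Ar_x^2\,dx+\frac s2\,\iota(s)\sup_xL(x).$$
Since $A$ is free, the average of $r_x$ is at least $\frac s2$. The lemma follows.
\end{proof}

Define
$$\Phi(\kappa,s,v,c)=\kappa^2+\kappa(2v+s)-1+2s-\frac43s^2-\frac{c^2}{s}\Big(v+s-\frac c5\Big)-(v+s+c)\iota(s).$$
Define $\Phi_0$ in the same way, with $\frac c3$ in place of $\frac c5$ and with $(v+s)\iota(s)$ as the last term. In the next lemma, $\kappa$ is any number in $[\frac27,\frac12]$.

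\begin{lemma}\label{Lem:Phi}
Let $u=2+\kappa+v\geq2.3$, $0<s\leq0.7$ and $3s+c\leq1+3\kappa+2v$. Let $\cG\subseteq[0,\frac87]$ be a closed set containing $0$ such that $(x,2+\kappa-x,u)$ is free for all $x\in\cG$. Suppose that $\max\cG-|\cG|\leq c$.
\begin{enumerate}[{\rm(a)}]
\item If $\max\cG\geq s$ and $v+s\geq1.9c$, then $\Phi(\kappa,s,v,c)\leq0$.
\item If $\max\cG=s$, $v\geq0$ and $c\leq s$, then $\Phi_0(\kappa,s,v,c)\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat x=\inf\{z\in\cG:z>x\}$. For $x<s$ we have $\hat x\leq s+c$, and $\hat x\leq s$ in (b). Apply Lemma \ref{Lem:Average} with $t(x)=\min\{u,2+\kappa-\hat x\}$, so that $L(x)=(v+\hat x)^+$. It suffices to bound $\int_0^s\big((v+\hat x)^2-(v+x)^2\big)dx$ by $c^2(v+s-\frac c5)$ in (a), and by $c^2(v+s-\frac c3)$ in (b).

A gap of $\cG$ of length $g$ inside $[0,s]$ contributes at most $g^2(v+s-\frac g3)$. In (a) there may also be a gap $(s-g+h,s+h)$. It contributes
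$$g^2(v+s)-h^2(v+s-g+h)-\tfrac13(g-h)^3\leq g^2(v+s)-\big(\tfrac13g^3-g^2h+1.9gh^2\big)\leq g^2\big(v+s-\tfrac g5\big).$$
Both bounds are increasing and superadditive in $g$ on $[0,c]$, and the gaps have total length at most $c$.
\end{proof}

The side conditions of Lemma \ref{Lem:Phi} are immediate in each application below. We may always apply it with a smaller $u$ than the given one. Note that $\Phi$ is increasing in $\kappa$. Also, $\Phi$ and $\Phi_0$ are concave in $c\geq0$ along the lines $v=v_0+c$ and $v=v_0+2c$, provided that $v_0+s\geq0$. We shall use the following values.
$$\begin{array}{l|l@{\qquad\qquad}l|l}
(\kappa,s,v,c)&\ \ \Phi&(\kappa,s,v,c)&\ \ \Phi\\ \hline
(\frac5{14},0.54,0,0)&>0.008&(\frac5{14},0.6,-0.056,0)&>0.003\\[2pt]
(\frac5{14},0.54,\frac37,\frac37)&>0.009&(\frac5{14},0.6,0.056,0.112)&>0.06\\[2pt]
(\frac5{14},0.6,0,0)&>0.04&(\frac5{14},0.54,0.78,\frac5{14}+0.13)&>0.02\\[2pt]
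(\frac5{14},0.6,\frac{19}{42},\frac{19}{42})&>0.006&(\frac12,0.54,0.78,0.63)&>0.1\\[2pt]
(\frac12,0.6,\frac23,\frac23)&>0.03&&
\end{array}$$

\begin{prop}\label{Prop:Outer}
Let $\eta\in[0,\frac27]$, $u\in[2+\kappa-b,\frac72]$ and $a=\max\cO(u)$.
\begin{enumerate}[{\rm(i)}]
\item Let $s_1\leq s\leq1+\frac\eta2$ and $|\cO(u)|+1+\frac\eta2-s\geq Z(u)$. If $a\geq s_*$, then $u\geq2+\kappa+\frac37+s-a$. If $a\geq0.6$, then $u\geq2+\kappa+(\frac23-\frac{3\eta}{4})+s-a$.
\item If $|\cO(u)|\geq Z(u)$ and $s_*\leq a\leq0.85$, then $u\geq(2+\kappa-a)+1.63$.
\item If $|\cO(u)|>Z(u)$, then $a\geq s_*$.
\item Suppose that $\eta=\frac27$, $u$ is critical, $a<s_*$ and $\cI(u)\neq\emptyset$. Put $h=\frac87-\min\cI(u)$. Then $u\geq\frac72-h-\max\{h,0.07\}$ and $u\geq2.6$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $v=u-2-\kappa$, $g=|\cO(u)|$ and $c=a-g$.

(i) We first claim that, if $v\geq c$, then $c>\frac37$ when $a\geq s_*$, and $c>\frac23-\frac{3\eta}{4}$ when $a\geq0.6$. By the table and concavity, $\Phi(\kappa,0.54,c,c)>0$ for $0\leq c\leq\frac37$. Moreover,
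$$\Phi(\kappa,0.6,c,c)=\kappa^2+2\kappa c+0.6\kappa-0.3-\tfrac c{15}-c^2-\tfrac43c^3.$$
This is positive at $c=0$. Along $c=\frac23-\frac{3\eta}{4}=\frac{3\kappa}{2}-\frac1{12}$, it is concave in $\kappa$ and positive at both ends. The claim now follows from Lemma \ref{Lem:Phi}(a).

If $v\geq b$, then \eqref{eq:Z} gives $v\geq c+s-a$, and we are done. Suppose that $v<b$. Then $b>0$, $\nu\leq1.62$ and $v\geq c+s-a-b$. If $s_*\leq a<0.6$, then $s-a\geq\eta-0.22>b$. So $v\geq c$, and the claim gives $v>\frac37>b$, a contradiction. If $a\geq0.6$, then $c\leq0.112$ and $v\geq c-0.056$. But $\Phi(\kappa,0.6,c-0.056,c)>0$, contrary to Lemma \ref{Lem:Phi}(a).

(ii) By \eqref{eq:Z}, $v\geq\frac32-\kappa-a+c\geq0.65-\kappa+c$. The function $\Phi(\kappa,0.54,0.65-\kappa+c,c)$ is positive at $c=0$. At $c=\kappa+0.13$, it is concave in $\kappa$ and positive at both ends. Hence $c>\kappa+0.13$, and so $v\geq1.63-a$.

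(iii) Suppose that $a<s_*$. Then $g>0$ and $u\geq\frac72-g$. So $\Phi_0(\kappa,a,\frac32-\kappa-a+c,c)\leq0$. At both $c=0$ and $c=a$, the left side is at least
$$\Psi(\eta,a)=\tfrac14-\eta-\tfrac14\eta^2+(\tfrac32-\eta)a-2a^2-1.685\,\iota(a).$$
The function $\Psi$ is concave. It exceeds $0.003$ at each of the points $(0,0)$, $(0.23,0)$, $(\frac27,\frac27-0.23)$, $(\frac27,0.685-\frac17)$ and $(0,0.685)$. Therefore $a<\eta-0.23$.

If $\nu\leq1.62$, this says that $a<b$. We may then repeat the argument with $\kappa+b$ in place of $\kappa$, that is, with $\eta-2b\leq0.23$ in place of $\eta$. This gives a contradiction.

So $N=[0,1.62)$ is free. Take $x\in[0,a)$, and put $P=N^+(x)\cap[0,2+\kappa-a)$ and $Y=N^+(x)\cap[2+\kappa-a,u)$. Write $|P|=1+p$ and $|N\setminus P|=q$. Then $p\geq0.301$, $p+|Y|\geq1.444$ and $0.62-p\leq q\leq1$. No pair in $P\times(P\cup Y)$ is heavy. Using Lemma \ref{Lem:Mantel} on $N$ and integrating \eqref{eq:deg} over $N\cup P\cup Y$, we get
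$$\tfrac12\big(1.62^2+(1+p)^2-(1.62-q)^2\big)+(1+p)|Y|\leq1+p+q+|Y|.$$
Hence $p\leq1$ and $(1.444p-\frac12p^2)+q(0.62-\frac q2)\leq\frac12$. If $q\geq0.24$, the left side is at least $0.389+0.12$. If $q\leq0.24$, substituting $p\geq0.62-q$ shows that it exceeds $0.59$. Both are contradictions.

(iv) We have $Z(u)\leq h+g$. If $b>0$, then $h+g\leq1.62-\frac87+s_*<\frac87-b$. So $Z(u)=\frac72-u$ in every case, and $u\geq\frac72-h-g$.

Suppose that $g>\max\{h,0.07\}$. Then $a>0.07$ and $u\geq\frac72-2g$, so $\Phi_0(\frac5{14},a,\frac87-2a+2c,c)\leq0$. At $c=a$, the left side is at least $\Psi(\frac27,a)>0$. At $c=0$, it is at least $-\frac{11}{196}+\frac{13}{14}a-\frac43a^2-\frac87\iota(a)$, which is concave and positive at $a=0.07$ and at $a=s_*$. This contradiction proves the first bound.

Now suppose that $u<2.6$. Put $c'=u-\frac{33}{14}\in[0,0.25)$ and $\cG=\cO(u)\cup\cI(u)$. Then $|\cG|\geq\frac87-c'$. Lemma \ref{Lem:Phi}(a), with $\frac27$ in place of $\kappa$, gives
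$$0\geq\Phi(\tfrac27,0.6,c'+\tfrac1{14},c')\geq-0.0086+0.5c'-1.12c'^2-\tfrac43c'^3.$$
The right side is positive on $[0.02,0.25]$, so $c'<0.02$. Since $s_1\geq\frac27$, the set $\cG\cap[0,\frac27)$ lies in $\cO(u)$. It has measure at least $0.265$. For almost all of its points $x$, we may take $L(x)=c'+x$ instead of $c'+x+\frac1{14}$ in the proof of Lemma \ref{Lem:Phi}. This lowers the average of $L(x)^2$ by at least $\frac1{0.6\cdot14}(0.265^2+\frac{0.265}{14})>0.01$. Hence $\Phi(\frac27,0.6,c'+\frac1{14},c')<-0.01$, a contradiction.
\end{proof}

\section{Good triples through a specified point}\label{Sec:5}

In this section, we bound a single free box by looking at the out-neighborhood of a point outside its first two intervals. Let $A=[0,s)\subseteq B=[0,t)$, and write $s=1-\sigma$ and $t=1+r$, where $r\geq0$. For $y\notin B$, let $T_y$ be the set of points of $B$ that miss $y$, and put
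$$\ell_y=|T_y\cap N^+(y)|,\qquad k_y=|T_y\setminus N^+(y)|.$$
We drop the subscript $y$ when it is clear. By \eqref{eq:deg}, every set $Y$ disjoint from $B$ satisfies
\begin{equation}\label{eq:B}
e(B)>t(t-1)+\int_Y|T_y|\,dy.
\end{equation}

\begin{lemma}\label{Lem:Point}
Let $y\notin B$, and suppose that $(A,B,B\cup\{y\})$ is free.
\begin{enumerate}[{\rm(a)}]
\item Let $z\in N^+(y)\cap B$ and $x\in B$, with $x\in A$ or $z\in A$. If $z\to x$, then $x\in T$. If $z\notin T$ and $x$ is adjacent to $z$, then $x\in T$. If $y\to x$, then $xz$ is not heavy.
\item If $y$ has an out-neighbor in $A$, then $|T|\geq r+0.618\,|T\cap N^+(y)\cap A|$.
\item If $B$ is free and $y$ has an out-neighbor in $A$, then $2k+\ell\geq2r-\frac34(t-s)$.
\item If $B$ is free and $y$ misses all of $A$, then $2|T\cap A|\geq r-2\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Remark \ref{Rem:good}.

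(b) An out-neighbor of $y$ in $A$ has out-degree at least $r$ in $B$, and all these out-neighbors lie in $T$. The set $R=T\cap N^+(y)\cap A$ contains no heavy pair and no directed triangle. Caccetta and H\"aggkvist \cite{CH78} proved that an oriented graph of order $N$ with minimum out-degree at least $\frac{3-\sqrt5}{2}N$ has a directed triangle. Applying this to a blow-up, we see that if $R\neq\emptyset$, then some point of $R$ has out-degree at most $0.382|R|$ in $R$. Hence $|T\setminus R|\geq r-0.382|R|$.

(c) If $\ell\leq\frac34(t-s)$, this follows from $k+\ell\geq r$. Otherwise, let $R=T\cap N^+(y)$. An arc from $R$ to $B\setminus T$ goes from $R\setminus A$ to $B\setminus(A\cup R)$. So $r\ell\leq\frac12\ell^2+k\ell+\frac14(t-s)^2$, which gives $2k+\ell\geq2r-\frac23(t-s)$.

(d) The set $N^+(y)\cap B$ is free, has measure more than $r$, and misses $A\setminus T$. One of its points misses at least half of it. So $\frac r2+s-|T\cap A|\leq1$.
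\end{proof}

\begin{lemma}\label{Lem:Large}
Let $s=1+\xi$ with $0<\xi\leq\frac17$. Suppose that $(s,t,t+L)$ is free and that $r+\frac12L\xi+0.236\xi\leq0.382$. Then
$$L(r+0.618\xi)<\tfrac12(1-r^2)+\chi,$$
where $\chi=0$ if $B$ is free, and $\chi=\frac12(t-s)^2$ otherwise.
\end{lemma}

\begin{proof}
Each $y\in Y=[t,t+L)$ has out-degree more than $\xi$ in $A$. Let $\ell'_y=\min\{\xi,|T_y\cap N^+(y)\cap A|\}$, and choose $H_y\subseteq(N^+(y)\cap A)\setminus T_y$ of measure $h_y=\xi-\ell'_y$. By Lemma \ref{Lem:Point}(a), the in-degree and out-degree in $B$ of a point of $H_y$ sum to at most $2|T_y|-\ell'_y$.

Let $q(z)=|\{y:z\in H_y\}|$. An out-neighbor of $z$ in $B$ misses all these $y$, so $q(z)\leq1$. Put $Q=\int q=\int h_y\,dy\leq L\xi$. Apply Lemma \ref{Lem:Mantel} to $B$ with density $1-q$ and $f=m-1$. If $B$ is not free, replace $f$ by $\min\{f,0\}$ on the pairs in $B\setminus A$. Since $1\leq(1-q(x))(1-q(z))+q(x)+q(z)$, we obtain
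$$e(B)\leq\tfrac12(t-Q)^2+\chi+\int_Yh_y(2|T_y|-\ell'_y)\,dy.$$
Together with \eqref{eq:B}, this yields
$$\tfrac12(1-r^2)+\chi>\int_Y\Big(|T_y|(1-2h_y)+h_y\ell'_y+h_y\big(t-\tfrac12L\xi\big)\Big)dy.$$
By Lemma \ref{Lem:Point}(b), the integrand is at least
$$r+0.618\xi+h_y\big(0.382-r-\tfrac12L\xi-0.236\ell'_y\big)\geq r+0.618\xi.\qedhere$$
\end{proof}

\begin{prop}\label{Prop:One}
If $u$ is critical, then $\max\cO(u)\leq1$.
\end{prop}

\begin{proof}
Suppose that $\max\cO(u)=1+\xi$ with $\xi>0$. Then $\xi\leq\frac17$. Proposition \ref{Prop:Outer}(i), with $s=s_1$, gives $u\geq\frac{59}{21}$. So Lemma \ref{Lem:Large} applies with $r=\frac5{14}-\xi$ and $L=1.452+\xi$, and gives
$$(1.452+\xi)\big(\tfrac5{14}-0.382\xi\big)-\big(\tfrac12-\tfrac5{14}\xi+\tfrac32\xi^2\big)<0.$$
But the left side is concave, and exceeds $0.002$ at $\xi=0$ and at $\xi=\frac17$.
\end{proof}

Now we can bound the inner boxes for $\eta=\frac27$.

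\begin{prop}\label{Prop:Inner}
Let $s=1-\sigma\leq t$ and $s+t=\frac{16}{7}$, and let $B=[0,t)$ be free. If $u\geq2.6$ and $u\geq\min\{3.109-2\sigma,\,3.139-\sigma\}$, then $(s,t,u)$ is not free.
\end{prop}

\begin{proof}
Suppose that it is free. First let $\sigma=-\xi<0$. Then Lemma \ref{Lem:Large} applies with $r=\frac27-\xi$ and $L=1.82+2.2\xi$. It gives $(1.82+2.2\xi)(\frac27-0.382\xi)<\frac{24}{49}<0.49$. But the left side is concave, and exceeds $0.493$ at $\xi=0$ and at $\xi=\frac17$.

So $\sigma\geq0$ and $\frac97\leq t\leq2$. Put $L=u-t\geq s$. By \eqref{eq:B}, some $y\in[t,u)$ satisfies $e(B)>t(t-1)+L|T|$. If $y$ has an out-neighbor in $A$, then $|T|\geq t-1$, and $e(B)\leq\frac12t^2$ gives $u<\frac{t^2}{2(t-1)}$. This bound is less than $2.6$ if $t\geq1.36$. If $t<1.36$, it is at most $\frac{81}{28}$, whereas $u\geq2.95$. Hence $y$ misses $A$.

Let $A_0=A\setminus T$ and $p=|A_0|$. Let $R=B\setminus(A_0\cup N^+(y))$, so that $|R|\leq1-p$. Let $\psi$ be the measure of the arcs in $A_0\cup R$ that meet $A_0$. By Lemma \ref{Lem:Mantel}, $\psi\leq\frac12$. If $p\leq\frac12$, delete the arcs inside $R$ and give $R$ density $\frac p{1-p}\leq1$. The same lemma then gives $\psi\leq2p(1-p)$. By Lemma \ref{Lem:Point}(a), every other arc of $B$ meeting $A_0$ goes from $A_0$ to $T\cap N^+(y)$. So $e(B)\leq\psi+p\ell+\frac12(t-p)^2$. As $|T|\geq s-p+\ell$ and $L\geq p$, we have
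\begin{equation}\label{eq:inner}
t(t-1)+L(s-p)-\tfrac12(t-p)^2-\psi<0.
\end{equation}

If $p\leq\frac12$, substitute $L\geq2.6-t$ and $\psi\leq2p(1-p)$, and minimize over $p$. The left side of \eqref{eq:inner} is at least
$$\tfrac12t^2-t+(2.6-t)\big(\tfrac{16}{7}-t\big)-\tfrac16(4.6-2t)^2\geq\tfrac56t^2-2.82t+2.41>0.$$
If $p>\frac12$, substitute $\psi\leq\frac12$. The resulting expression is concave in $p$, and we have just seen that it is positive at $p=\frac12$. By Lemma \ref{Lem:Point}(d), it remains to check $s-p=\tau:=\frac12(\frac27-\sigma)^+$, where $\sigma\leq\frac12$. There the expression equals
$$\sigma-\sigma^2-\tfrac{17}{98}+\tau\big(L-\tfrac27-2\sigma-\tfrac\tau2\big).$$
This is positive if $\frac27\leq\sigma\leq\frac12$. If $\sigma<\frac27$, then $L\geq1.81-3\sigma$ shows that it is at least $0.033-0.404\sigma+1.375\sigma^2>0$. So \eqref{eq:inner} fails in every case.
\end{proof}

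\section{Nested boxes and fractional tilings}\label{Sec:6}

In this section, we show that an outer box and an inner box cannot occur together, and then prove Theorem \ref{Thm:Frac}. The setting is as follows. Let $0<a\leq1$, $\alpha=1-a$, $a\leq t\leq t'$ and $1+\alpha\leq L\leq2$. Assume that
\begin{equation}\label{eq:setting}
\text{the set $B=[0,t)$ and the box $(a,t',t'+L)$ are free.}
\end{equation}
Put
$$A'=[0,a),\quad X=[t,t'),\quad Y=[t',t'+L),\quad\delta=|X|,\quad\pi=\frac a{L-\alpha},\quad\rho=\frac{3-L}{L-\alpha}.$$
For $y\in Y$, let $T_y\subseteq B$ be as in Section \ref{Sec:5}, and put
$$\tau_y=|T_y\cap A'|,\qquad g_y=|(X\cap N^-(y))\setminus N^+(y)|,\qquad f_y=|X\cap N^-(y)\cap N^+(y)|.$$
For $H\subseteq B$, let $e_H$ be the measure of the arcs in $B$ that meet $H$.

In Example \ref{Ex:LW}, there are no edges between the two sets that correspond to $A'$ and $[t,t')$. The next lemma allows us to argue as if this were always so, at a cost which is spread over $Y$.

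\begin{lemma}\label{Lem:Cost}
There is a number $E$ such that
\begin{equation}\label{eq:E}
E\leq\tfrac12(t-|H|)^2+e_H+\pi\delta|H\cap A'|\qquad\text{for all }H\subseteq B,
\end{equation}
and such that the function
$$F_y:=t(t-1)+a\delta-E+L\big(|T_y|-\pi g_y-f_y\min\{\pi,\rho\tau_y\}\big)$$
has negative average over $Y$.
\end{lemma}

\begin{proof}
For $z\in X$, let $i$ and $o$ be its in-degree from and out-degree to $A'$. Let $\zeta$ be the measure of the points of $[a,t')$ that are not adjacent to $z$. Let $q$ be the measure of the $y\in Y$ for which $zy$ is heavy, and $g$ the measure of the other out-neighbors of $z$ in $Y$. By \eqref{eq:deg}, $g\geq L-q-(\alpha+o-\zeta)$. Hence
$$a-i+\pi g\geq a-\pi(i+o-a)^++\pi\zeta+R-\pi q,\quad\text{where }R=a-i-\pi o+\pi(i+o-a)^+.$$
We have $(i+o-a)^+\geq\theta(i+o-a)$ for $0\leq\theta\leq1$. Taking $\theta=1$ gives $R\geq(1-\pi)(a-i)\geq0$. Taking $\theta=\frac{L-\alpha-1}{a}$ gives
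$$R\geq\pi-(1-\pi\theta)i-\pi(1-\theta)o\geq\pi-\rho\max\{i,o\}.$$

If $zy$ is heavy, then every neighbor of $z$ in $A'$ misses $y$. So $\max\{i,o\}\leq\tau_y$ for such $y$. Also, if $i+o>0$, then $q\leq1$ by \eqref{eq:deg}, and so
$$R-\pi q\geq q(R-\pi)\geq-q\min\{\pi,\rho\max\{i,o\}\}.$$
If $i+o=0$, we simply use $a-i+\pi g\geq a$. Put $X_1=\{z\in X:i+o>a\}$ and
$$E=e(B)+\pi\int_{X_1}(i+o-a-\zeta)\,dz.$$
By \eqref{eq:B}, $e(B)>t(t-1)+\int_X(a-i)\,dz+\int_Y|T_y|\,dy$. Integrate the preceding estimates over $X$, and count the pairs in $X\times Y$ from the side of $Y$. This gives $\int_YF_y\,dy<0$.

For \eqref{eq:E}, consider $(B\setminus H)\cup X_1$, with density $1$ on $B\setminus H$ and density $\pi$ on $X_1$. Let $f=m-1$ on the pairs that lie in $B$ or meet $A'$, and $f=\min\{m-1,0\}$ on the other pairs. By \eqref{eq:setting}, Lemma \ref{Lem:Mantel} applies. It gives
$$e(B\setminus H)-\tfrac12(t-|H|)^2+\pi\int_{X_1}\big(i+o-a-|H\cap A'|-\zeta\big)\,dz\leq0,$$
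which implies \eqref{eq:E}.
\end{proof}

We record three facts for later use. First, $1-L\pi=\frac{\alpha(L-1)}{L-\alpha}\geq0$. Second, if $y$ misses $A'$, then $g_y\leq\alpha$. Third, if $y\to x\in A'$, then all of $N^+(x)\cap[0,t')$ misses $y$, and so
\begin{equation}\label{eq:gf}
g_y+f_y\leq|T_y|-(t-1).
\end{equation}

Our first application bounds the outer boxes for $\eta=0$.

\begin{prop}\label{Prop:Zero}
If $0.685\leq a\leq1$ and $t'=\frac52-a$, then $(a,t',t'+\frac53)$ is not free.
\end{prop}

\begin{proof}
Otherwise, apply Lemma \ref{Lem:Cost} with $t=a$ and $L=\frac53$. Here $\delta=\frac12+2\alpha\leq1+\frac\alpha2$, $\rho<1$, $L\pi\leq1.24a$ and $E\leq\frac12a^2$. So
$$F_y\geq\tfrac32a\alpha+L\big(\tau_y-\pi g_y-f_y\min\{\pi,\tau_y\}\big).$$
If $y$ misses $A'$, then $F_y\geq\frac32a\alpha-1.24ag_y-\frac53a(\frac\alpha2-g_y)^+\geq0$. Otherwise, \eqref{eq:gf} gives $F_y\geq\frac32a\alpha-L\pi\alpha\geq0$. This contradicts Lemma \ref{Lem:Cost}.
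\end{proof}

From now on, let $t'=2+\kappa-a$ and $t=1+r\geq1$, so that $\delta=\kappa+\alpha-r$. Assume that $L\rho\leq2$, and put
$$\lambda=L-1,\qquad\beta=\lambda-\frac r2,\qquad\gamma=\lambda+\eta-2\alpha+(2-L\rho)(\kappa-r)^+,$$
$$\mu=\alpha^2\Big(\frac12-\frac\lambda{L-\alpha}\Big)^+,\qquad S(s)=r+r^2+a\delta-\frac12-\frac12(t-s)^2.$$

\begin{lemma}\label{Lem:F}
Let $A=[0,s)$ with $a\leq s\leq t$. Let $y\in Y$, and suppose that $(A,B,\{y\})$ is free.
\begin{enumerate}[{\rm(a)}]
\item If $y$ misses $A'$, then $F_y\geq S(s)-\mu+\beta\ell+\gamma k$. If $y$ misses all of $A$, then we may add $k(2r-(t-s)-\frac k2)^+$ to the right side.
\item If $y$ has an out-neighbor in $A'$, then
$$F_y\geq S(s)+\tfrac12(t-s)^2+\beta r+\lambda(|T|-r)+(\tfrac12t^2-E),$$
and the last two terms are non-negative.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $g=g_y\leq\min\{\alpha,\delta\}$. We have $\tau_y\leq k$, $f_y\leq\delta-g$ and $|N^+(y)\cap B|\geq r+g$. Let $\ell_0=\min\{\ell,r+g\}$, and choose $H\subseteq(N^+(y)\cap B)\setminus T$ of measure $h=r+g-\ell_0$. Then $H\cap A'=\emptyset$. By Lemma \ref{Lem:Mantel} for $B\setminus A$ and by Lemma \ref{Lem:Point}(a),
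$$e_H\leq\tfrac12(t-s)^2+2hk+h\ell_0.$$
Substituting this into \eqref{eq:E} and expanding, we get
\begin{align*}
F_y\geq S(s)&+L(\ell-\ell_0)+\ell_0\big(\lambda-\tfrac12\ell_0+g-h+2k\big)\\
&+g\big(1-L\pi-\tfrac12g\big)+k\big(L-2(r+g)-L\rho(\delta-g)\big).
\end{align*}
The coefficient of $k$ in the last term equals $\lambda+\eta-2\alpha+(2-L\rho)(\delta-g)\geq\gamma$. The term before it is concave in $g\in[0,\alpha]$, and so it is at least $-\mu$.

If $y$ has an out-neighbor in $A$, then $\ell_0+k\geq r$. So the coefficient of $\ell_0$, which equals $\lambda+\frac12\ell_0-r+2k$, is at least $\beta$.

If $y$ misses $A$, then there are no arcs between $H$ and $A\setminus T$, and $|T\cap A|\leq k$. So we may use either of the bounds
$$e_H\leq\tfrac12(t-s)^2+2(r+g)k,\qquad e_H\leq\tfrac12(t-s+k)^2.$$
With the first, the coefficient of $\ell_0$ becomes $\lambda-\frac12\ell_0+g\geq\beta$. The second is smaller than the first by at least $k(2r-(t-s)-\frac k2)$.

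(b) This follows from \eqref{eq:gf}, from $L\pi\leq1$, and from \eqref{eq:E} with $H=\emptyset$.
\end{proof}

For an inner box, we have $s=1-\sigma$ and $t=2+\eta-s$. Then $-\frac\eta2\leq\sigma\leq\alpha$, $r=\eta+\sigma$, $t-s=\eta+2\sigma$, and
\begin{equation}\label{eq:S}
S(s)=\tfrac12(\alpha-\eta)+\tfrac12\eta^2+\tfrac32\alpha\eta-\alpha^2+\sigma d,\qquad\text{where }d=s-a=\alpha-\sigma.
\end{equation}
We call the pair $(a,s)$ \emph{near} if $\alpha+\sigma\leq0.3$ and $\alpha\leq0.33$. Example \ref{Ex:LW} corresponds to $\eta=\alpha=\sigma=0$. In the next two propositions, $\eta\in[0,\frac27]$, $a\leq1$, $a\leq s\leq1+\frac\eta2$, $t'=2+\kappa-a$ and $t=2+\eta-s$, and the set $[0,t)$ is free.

\begin{prop}\label{Prop:Near}
If $(a,s)$ is near and $u\geq2+\kappa+(\frac23-\frac{3\eta}{4})+s-a$, then $(a,t',u)$ and $(s,t,u)$ are not both free.
\end{prop}

\begin{proof}
Suppose that they are, and take $L=\frac53-\frac{3\eta}{4}-\sigma\leq u-t'$. Note that $\sigma\leq0.15$. We have $L-\alpha\geq\frac98$, so $L\rho\leq2$. Also $3\lambda+\alpha\geq1$, so $\mu\leq\frac14\alpha^2$. Furthermore,
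$$\beta=\tfrac23-\tfrac54\eta-\tfrac32\sigma>0,\qquad\gamma\geq\lambda+\eta-2\alpha\geq\tfrac13\eta.$$
Put $p=\frac34\eta+\sigma$ and $q=\frac32\eta+\sigma$, so that $0\leq p\leq q$. Since $2-L\rho=\lambda-\alpha\rho$,
$$(2-L\rho)(\kappa-r)=\big(\tfrac23-p\big)\big(\tfrac12-q\big)-\alpha\,\frac{(\frac43+p)(\frac12-q)}{L-\alpha}\geq\tfrac13-\tfrac12p-\tfrac23q-0.6\alpha.$$
It follows that
\begin{equation}\label{eq:gamma}
\gamma\geq\gamma_0:=1-\tfrac98\eta-\tfrac{13}{6}\sigma-2.6\alpha.
\end{equation}
Put $S'=S(s)-\frac14\alpha^2$. We show that $F_y\geq0$ for every $y\in Y$, contrary to Lemma \ref{Lem:Cost}.

\medskip\noindent{\bf Case 1.} \emph{$y$ misses $A$.}

Then $\sigma>0$. With $j=\eta-\sigma$, equation \eqref{eq:S} gives
\begin{align*}
S'&=-\tfrac12j+\tfrac12j^2+\tfrac52\sigma j+\tfrac34\sigma^2+d\big(\tfrac12+\tfrac32\eta-\alpha-\tfrac14(\alpha+\sigma)\big)\\
&\geq-\tfrac12j(1-j-5\sigma)+\tfrac32\eta d.
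\end{align*}
This is non-negative if $j\leq0$. So let $j>0$. By Lemma \ref{Lem:Point}(d), $k\geq\frac j2$. The function $\gamma k+k(\eta-\frac k2)^+$ is concave on $[0,2\eta]$, and is at least $2\gamma\eta\geq\frac\eta2(\gamma+\eta)$ for $k\geq2\eta$. Hence, for $k\geq\frac j2$, it is at least
$$\tfrac12j\big(\gamma+\eta-\tfrac14j\big)\geq\tfrac12j(1-j-5\sigma-3d),$$
by \eqref{eq:gamma}. Lemma \ref{Lem:F}(a) now gives $F_y\geq\frac32d(\eta-j)\geq0$.

\medskip\noindent{\bf Case 2.} \emph{$y$ misses $A'$ and has an out-neighbor in $A$.}

By Lemma \ref{Lem:Point}(c), $2k+\ell\geq J:=\frac54\eta+\frac12\sigma$. So it suffices to show that $S'+\beta J\geq0$ and $S'+\frac12\gamma_0J\geq0$. Replacing $\alpha$ by $\sigma^+$ decreases each of these expressions by at least
$$(\alpha-\sigma^+)\big(\tfrac12-\tfrac18\eta+0.35\sigma-\tfrac54(\alpha+\sigma^+)\big)\geq0.$$
So we may assume that $\alpha=\sigma^+$. If $\sigma\geq0$, then
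\begin{align*}
S'+\beta J&=\eta\big(\tfrac13-\tfrac{17}{16}\eta\big)+\sigma\big(\tfrac56-\eta-2\sigma\big)\geq0,\\
S'+\tfrac12\gamma_0J&\geq\eta\big(\tfrac18-\tfrac{13}{64}\eta\big)+\sigma\big(\tfrac34-1.77\eta-2.45\sigma\big)\geq0.
\end{align*}
The last expression is concave in each variable, so its sign need only be checked at the four corners of $[0,\frac27]\times[0,0.15]$. If $\sigma\leq0$, then both $S'+\beta J$ and $S'+\frac12\gamma_0J$ are concave in $\sigma$. They are non-negative at $\sigma=0$. At $\sigma=-\frac\eta2$, they equal $\eta(\frac16-\frac\eta4)$ and $\frac{11}{48}\eta^2$, respectively.

\medskip\noindent{\bf Case 3.} \emph{$y$ has an out-neighbor in $A'$.}

We use Lemma \ref{Lem:F}(b). Put $M=S(s)+\frac12(t-s)^2+\beta r$. As in Case 2, $M$ is least when $\alpha=\sigma^+$. If $\sigma\geq0$, this gives
$$M\geq\eta\big(\tfrac16-\tfrac14\eta\big)+\sigma\big(\tfrac76+\tfrac34\eta-\tfrac12\sigma\big)\geq0.$$
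So let $\sigma=-\xi<0$. Then $M\geq\eta(\frac16-\frac14\eta)-\xi(\frac23-\frac34\eta+\frac12\xi)$. Choose $\ell'$ and a set $H\subseteq A$ of measure $h=\xi-\ell'$ as in the proof of Lemma \ref{Lem:Large}. Then $e_H\leq h(2|T|-\ell')$ and $|T|-r\geq0.6\ell'$. By \eqref{eq:E},
\begin{align*}
\lambda(|T|-r)+\tfrac12t^2-E&\geq(\lambda-2h)(|T|-r)+h\big(1-r-\tfrac12h+\ell'-\pi\delta\big)\\
&\geq0.6\lambda\ell'+h\big(1-\eta+\tfrac12\xi-\pi\delta\big).
\end{align*}
We have $a+\delta=\frac32-\frac32\eta+\xi\leq\frac98(L-\alpha)$. Hence $\pi\delta\leq\frac{(a+\delta)^2}{4(L-\alpha)}\leq\frac9{32}(\frac32-\eta)$. So the coefficient of $h$ above is at least $0.6\lambda=0.4-0.45\eta+0.6\xi$. Since $\xi\leq\frac\eta2$,
$$F_y\geq M+0.6\lambda\xi\geq\eta\big(\tfrac16-\tfrac14\eta\big)-\xi\big(\tfrac4{15}-0.3\eta\big)\geq\eta\big(\tfrac1{30}-\tfrac1{10}\eta\big)\geq0.\qedhere$$
\end{proof}

For the remaining pairs, the inner box is allowed to be shorter than the outer box.

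\begin{prop}\label{Prop:Far}
Suppose that $a\geq s_*$, that $(a,s)$ is not near, and that $u\geq2+\kappa+\max\{\frac37,\,0.75-\sigma-\sigma^+\}$. Then $(a,t',t'+1.63)$ and $(s,t,u)$ are not both free.
\end{prop}

\begin{proof}
Suppose that they are, and take $L=1.63$. We have $0.15\leq\alpha\leq0.315+\frac\eta2$. So $L\rho\leq2$, $\beta\geq0$, $\gamma\geq0$, and $\mu\leq\alpha^2(0.1135-0.237\alpha)<0.004$.

Apply Lemma \ref{Lem:F} with $A=[0,s)$ if $y<u$, and with $A=A'$ if $y\geq u$. This gives $F_y\geq S(s)-\mu$ and $F_y\geq S(a)-\mu$, respectively. Note that $S(s)-S(a)=d(\eta+\frac12\alpha+\frac32\sigma)$. The proportion of $y\in Y$ with $y\geq u$ is at most
$$\phi:=\frac{0.195+\frac12\eta+\min\{\sigma+\sigma^+,0.322\}}{1.63}\leq0.41.$$
By \eqref{eq:S}, the average of $F_y$ is therefore at least
\begin{equation}\label{eq:far}
\tfrac12(\alpha-\eta)+\tfrac12\eta^2+\tfrac32\alpha\eta-\alpha^2-d\theta-0.004,\qquad\theta:=\phi\big(0.1575+\tfrac54\eta+\tfrac32\sigma\big)-\sigma.
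\end{equation}

We claim that $\theta\leq0.019+0.56\eta$. This holds at $\sigma=-\frac\eta2$. At $\sigma=0$ we have $\theta\leq0.019+0.31\eta$, and $\theta$ is convex in between. For $\sigma>0$, we have $\theta\leq\phi(0.1575+\frac54\eta)-0.385\sigma$. This exceeds its value at $\sigma=0$ by at most $0.161\cdot\frac{2.5\eta}{1.63}\leq0.25\eta$. The claim follows.

Always $d\leq\alpha+\frac\eta2$. If $\alpha\leq0.33$, then $\alpha+\sigma>0.3$, and so $d\leq2\alpha-0.3$. Substitute the bound for $\theta$ into \eqref{eq:far}, together with $d\leq2\alpha-0.3$ for $\alpha\leq0.33$ and $d\leq\alpha+\frac\eta2$ for $\alpha\geq0.33$. On each range, the result is concave in $\alpha$. At the ends of the two ranges, it is at least
$$\begin{array}{ll}
0.0485-0.275\eta+0.5\eta^2\quad(\alpha=0.15),&\quad0.045-0.207\eta+0.5\eta^2\quad(\alpha=0.33),\\[2pt]
0.045-0.2\eta+0.22\eta^2\quad(\alpha=0.33),&\quad0.048-0.288\eta+0.44\eta^2\quad(\alpha=0.315+\frac\eta2).
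\end{array}$$
All four polynomials are positive on $[0,\frac27]$. This contradicts Lemma \ref{Lem:Cost}.
\end{proof}

We are now ready to finish the proof.

\medskip\noindent{\bf Proof of Theorem \ref{Thm:Frac}.}
Let $K_{\rm in}$ be the set of $\eta\in[0,\frac27]$ for which there is a critical $u$ with $\cI(u)\neq\emptyset$. Let $K_{\rm out}$ be the set of $\eta\in[0,\frac27]$ for which there is a $u$ with $|\cO(u)|\geq Z(u)$ and $\max\cO(u)\geq s_*$. By Lemma \ref{Lem:Critical} and Proposition \ref{Prop:Outer}(iii), these two sets cover $[0,\frac27]$.

The conditions $x\in\cO(u)$ and $x\in\cI(u)$ define compact sets of triples $(\eta,u,x)$. Hence $|\cO(u)|$ and $|\cI(u)|$ are upper semicontinuous in $(\eta,u)$, while $Z(u)$ is continuous. It follows that $K_{\rm in}$ and $K_{\rm out}$ are closed. Since $[0,\frac27]$ is connected, we reach a contradiction once we show that
$$0\notin K_{\rm out},\qquad\tfrac27\notin K_{\rm in},\qquad K_{\rm in}\cap K_{\rm out}=\emptyset.$$

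The first statement follows from Proposition \ref{Prop:Outer}(i), with $s=1$, and Proposition \ref{Prop:Zero}.

For the other two, consider a critical $u$ with $\cI(u)\neq\emptyset$. Put $s=1-\sigma=\min\cI(u)$ and $a_1=\max\cO(u)$. Then $[0,t_{\rm in}(s))$ is free, $a_1\leq1$ by Proposition \ref{Prop:One}, and Proposition \ref{Prop:Outer}(i) applies with this $s$. By Proposition \ref{Prop:Near}, the pair $(a_1,s)$ is not near. That is, $s-a_1>\min\{0.3-2\sigma,\,0.33-\sigma\}$. If $a_1<0.6$, then $s-a_1>0.4-\sigma$. So Proposition \ref{Prop:Outer}(i) shows that, whenever $a_1\geq s_*$,
\begin{equation}\label{eq:last}
u\geq2+\kappa+\tfrac37\qquad\text{and}\qquad u\geq2+\kappa+\tfrac{19}{42}+\min\{0.3-2\sigma,\,0.33-\sigma\}.
\end{equation}

Let $\eta=\frac27$. If $a_1\geq s_*$, use \eqref{eq:last}. Otherwise, use Proposition \ref{Prop:Outer}(iv), in which $h=\sigma+\frac17$. In both cases, $u\geq2.6$ and $u\geq\min\{3.109-2\sigma,\,3.139-\sigma\}$. This contradicts Proposition \ref{Prop:Inner}. So $\frac27\notin K_{\rm in}$.

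Finally, suppose that $\eta\in K_{\rm in}\cap K_{\rm out}$, with respective witnesses $u_1$ and $u_2$. Then $u=\min\{u_1,u_2\}$ is critical and $\cI(u)\neq\emptyset$. Define $s$ and $a_1$ from $u$ as above, and let $a=\max\cO(u_2)$. Then $s_*\leq a\leq a_1$. So \eqref{eq:last} holds, and $(a,s)$ is not near. In particular, $a\leq0.85$. By Proposition \ref{Prop:Outer}(ii), the box $(a,t',t'+1.63)$ is free, where $t'=2+\kappa-a$. Together with \eqref{eq:last}, this contradicts Proposition \ref{Prop:Far}. The proof is complete. $\hfill\blacksquare$

\section{Concluding remarks}

We have shown that the minimum color degree threshold for perfect rainbow triangle tilings is $(\frac57+o(1))n$. Theorem \ref{Thm:Frac} has no error term. The term $\varepsilon n$ in Theorem \ref{Thm:Main} comes only from the reduction in Section \ref{Sec:2}, and we have not removed it.

\begin{prob}
Let $n$ be sufficiently large and divisible by $3$. Does $\delta^c(G)\geq\frac{5n}{7}$ force a perfect rainbow triangle tiling?
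\end{prob}

Below the threshold, the conjecture of Hu, Li, and Yang \cite{HLY20} predicts $2\delta^c(G)-n$ disjoint rainbow triangles. The constructions of Lo and Williams \cite{LW24} have only about $\frac{7\delta^c(G)-n}{12}$. These two quantities agree at $\delta^c(G)=\frac{11n}{17}$, and Theorem \ref{Thm:Main} shows that the second is asymptotically correct at the top of its range.

\begin{prob}
Let $\frac n2\leq\delta^c(G)\leq\frac{5n}{7}$. Must $G$ contain
$$\min\Big\{2\delta^c(G)-n,\ \frac{7\delta^c(G)-n}{12}\Big\}-o(n)$$
vertex-disjoint rainbow triangles?
\end{prob}

\end{document}
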